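\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sobolev norms for Hardy operators]{A short proof of the equivalence of Sobolev norms for Hardy operators in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Merz showed that, in an explicit range of exponents, the powers of a Hardy operator in a half-space generate the same homogeneous Sobolev norms as those of the operator without potential. We give a short proof of their theorem that uses no heat kernel bounds. It applies to all coupling constants down to and including the critical one, and it identifies the domains in question with Sobolev spaces of functions supported in the half-space.
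\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Setting of the problem}

Let $d\geq 1$ and $0<\alpha\leq 2$, and let $\R^d_+$ be the set of points $x=(x',x_d)\in\R^{d-1}\times\R$ with $x_d>0$. This paper is about the Hardy operators
$$
L_\lambda = (-\Delta)^{\alpha/2}_{\R^d_+} + \lambda x_d^{-\alpha}
\qquad\text{in}\ L^2(\R^d_+) \,.
$$
The first term is the regional fractional Laplacian if $\alpha<2$ and the Dirichlet Laplacian if $\alpha=2$. Both terms scale in the same way, so the potential is not a perturbation of lower order, and the domain of $L_\lambda^{s/2}$ may depend on $\lambda$.

Frank and Merz \cite[Theorem 1]{FM} found a range of $s$ in which it does not. Their proof starts from sharp pointwise bounds on the heat kernel of $L_\lambda$. We will derive the theorem directly from the quadratic form.

\subsection{Main result}

We first recall the definitions from \cite{FM}.

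\subsubsection*{Definition of the operators}

For $u\in C^1_c(\R^d_+)$ let $\ce_0[u]:=\int_{\R^d_+}|\nabla u|^2\,dx$ if $\alpha=2$ and
$$
\ce_0[u] := \frac{\ca_d}2 \iint_{\R^d_+\times\R^d_+} \frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy \,,
\qquad
\ca_d := \frac{\alpha\, 2^{\alpha-1}\,\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(1-\frac\alpha2)} \,,
$$
if $\alpha<2$. Put $\ce_\lambda[u]:=\ce_0[u]+\lambda\int_{\R^d_+} x_d^{-\alpha}|u|^2\,dx$ and
$$
\lambda_0 := \tfrac1\pi\,\Gamma(\alpha)\sin\tfrac{\pi\alpha}2 \,,
\qquad
\lambda_* := \lambda_0 - \tfrac1\pi\,\Gamma(\tfrac{1+\alpha}2)^2 \,.
$$
For $\lambda\geq\lambda_*$ the form $\ce_\lambda$ is nonnegative. This is Hardy's inequality, due to Bogdan and Dyda \cite{BD} when $\alpha<2$; it is also a special case of Lemma \ref{gsr} below. The operator $L_\lambda$ is the selfadjoint operator associated with the closure of $\ce_\lambda$.

\subsubsection*{Definition of the exponent $p$}

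Let $\sigma:=\frac{\alpha-1}2$. If $\alpha=2$, let $C(q):=q(q-1)$ for $q\in\R$, and if $\alpha<2$, let
\begin{equation}\label{eq:defc}
C(q) := \lambda_0 + \tfrac1\pi\,\Gamma(1+q)\,\Gamma(\alpha-q)\,\sin\tfrac{\pi(2q-\alpha)}2
\qquad\text{for}\ -1<q<\alpha \,.
\end{equation}
The function $C$ is symmetric about $\sigma$ and vanishes at $0$ and $\alpha-1$. To the right of $\sigma$ it increases strictly from $C(\sigma)=\lambda_*$ to $+\infty$; see Appendix \ref{s:c}. Hence each $\lambda\geq\lambda_*$ determines a number $p$ by
\begin{equation}\label{eq:defp}
C(p)=\lambda \,,\qquad p\geq\sigma \,.
\end{equation}
In particular, $\lambda_*\leq 0$, and $\lambda=0$ gives $p=(\alpha-1)_+:=\max\{\alpha-1,0\}$.

\subsubsection*{Notation}

Functions on $\R^d_+$ are extended by zero to $\R^d$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\R^d)$. Sesquilinear forms are antilinear in the first argument. We write $|D|:=\sqrt{-\Delta}$ for the operator on the whole space, and
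$$
\Ht^\beta := \{ u\in H^\beta(\R^d):\ u=0 \ \text{a.e. in}\ \{x_d<0\} \} \,,
\qquad 0<\beta\leq2 \,.
$$
Translating in the $x_d$-direction, mollifying and cutting off at infinity shows that $C_c^\infty(\R^d_+)$ is dense in $\Ht^\beta$. The constants implicit in $\lesssim$ depend only on fixed parameters, such as $d$, $\alpha$, $\lambda$, $s$ and $\beta$.

\subsubsection*{Main result -- Equivalence of Sobolev norms}

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$, $\lambda\geq\lambda_*$ and $s\in(0,2]$, and let $p$ be given by \eqref{eq:defp}.
\begin{enumerate}
\item If $s<(1+2p)/\alpha$, then $C_c^\infty(\R^d_+)$ is an operator core of $L_\lambda^{s/2}$, and every $u\in\dom L_\lambda^{s/2}$ lies in $\dom L_0^{s/2}$ and satisfies
$$
\|L_0^{s/2}u\| \lesssim \|L_\lambda^{s/2}u\| \,.
$$
\item If $s<(1+2(\alpha-1)_+)/\alpha$, then $C_c^\infty(\R^d_+)$ is an operator core of $L_0^{s/2}$, and every $u\in\dom L_0^{s/2}$ lies in $\dom L_\lambda^{s/2}$ and satisfies
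$$
\|L_\lambda^{s/2}u\| \lesssim \|L_0^{s/2}u\| \,.
$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{FM}, without the assumption made there that $\lambda\geq0$ if $\alpha<2$. We obtain it by comparing each of the two operators with $|D|^\alpha$.

\begin{theorem}[Comparison with the whole space]\label{comparison}
Let $\alpha$, $\lambda$, $s$ and $p$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] One has $\Ht^{\alpha s/2}\subset\dom L_\lambda^{s/2}$, and $\|L_\lambda^{s/2}u\|\lesssim\||D|^{\alpha s/2}u\|$ for $u\in\Ht^{\alpha s/2}$.
\item[(b)] If $s<(1+2p)/\alpha$, then $\dom L_\lambda^{s/2}\subset\Ht^{\alpha s/2}$, and $\||D|^{\alpha s/2}u\|\lesssim\|L_\lambda^{s/2}u\|$ for $u\in\dom L_\lambda^{s/2}$.
\end{enumerate}
\end{theorem}

Part (b) rests on two facts about $\dom L_\lambda$, neither of which involves a fractional power of $L_\lambda$. The first says that functions in this domain decay at the boundary, and the second turns decay into smoothness.

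\begin{proposition}[Rellich inequality]\label{rellich}
Let $\lambda\geq\lambda_*$, $0<\beta\leq\alpha$ and $\beta<p+\frac12$. Then
$$
\|x_d^{-\beta}u\| \lesssim \|L_\lambda u\| + \|u\|
\qquad\text{for all}\ u\in\dom L_\lambda \,.
$$
\end{proposition}

\begin{proposition}[Regularity bound]\label{regularity}
Let $\lambda\geq\lambda_*$ and $0<\beta\leq\alpha$. If $u\in\dom L_\lambda$ and $x_d^{-\beta}u\in L^2(\R^d_+)$, then $u\in\Ht^\beta$ and
$$
\||D|^\beta u\| \lesssim \|L_\lambda u\| + \|x_d^{-\beta}u\| + \|u\| \,.
$$
\end{proposition}

\subsection{Background and motivation}

Norm equivalences of this kind allow one to replace an operator that is not translation invariant by a Fourier multiplier. With applications to nonlinear Schr\"odinger equations in mind, they were proved by Killip, Visan and Zhang \cite{KVZ} outside a convex obstacle and by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} for $-\Delta+\lambda|x|^{-2}$. Frank, Merz and Siedentop \cite{FMS} treated $(-\Delta)^{\alpha/2}+\lambda|x|^{-\alpha}$, which for $\alpha=1$ and $d=3$ occurs in the theory of relativistic atoms. All these papers use heat kernel bounds.

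The proof for the half-space in \cite{FM} follows the same route. From the heat kernel bounds, which for $\alpha<2$ and $\lambda>0$ are due to Cho, Kim, Song and Vondra\v cek \cite{CKSV}, it derives bounds on the kernels of $L_\lambda^{-s/2}$ and $e^{-tL_0}-e^{-tL_\lambda}$. Schur tests then give a generalized and a reversed Hardy inequality. The core property has a separate proof by Schauder estimates and commutator bounds. Bui and Merz \cite{BM} extended the inequalities to other Lebesgue spaces, using square functions built from the same heat kernels.

For $\alpha<2$ and $\lambda<0$ the results of \cite{FM,BM} are conditional on a heat kernel bound. Jakubowski and Maciocha \cite{JM} have proved this bound for $d=1$. For $d\geq2$ we know of no earlier unconditional proof of Theorem \ref{main} in this range.

Some special cases of Theorem \ref{comparison} are known by other methods. For $\alpha=2$ and $\lambda=0$ it is classical. For $d=1$ and $\alpha=s=2$ it is contained in the description of the domains of Bessel operators by Derezi\'nski and Georgescu \cite{DG}. The coupling $\lambda=\lambda_0$ corresponds to the fractional Dirichlet problem, whose Sobolev regularity theory goes back to Vishik and Eskin; see Grubb \cite{Gr}. For that problem, and for more general stable operators, Dong and Ryu \cite{DR} proved weighted estimates by using powers of the distance to the boundary in place of heat kernels. Theirs is the closest precedent known to us for Proposition \ref{rellich}.

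\subsection{Method of proof and organization of the paper}

Section \ref{s:prelim} contains a formula for $L_\lambda$ on test functions and a standard interpolation lemma. In Section \ref{s:upper} we combine them with a reflection to prove Theorem \ref{comparison}(a). This is the usual way of interpolating Sobolev spaces on a half-space; compare \cite[Chapter 1]{LM}.

In Section \ref{s:rellich} we prove Proposition \ref{rellich} by pairing $L_\lambda u$ with a weighted copy of $u$. For test functions and $\frac\alpha2\leq\beta\leq\alpha$ we will find
$$
\re\,\langle x_d^{\alpha-2\beta}u,L_\lambda u\rangle \geq \big(C(p)-C(\beta-\tfrac12)\big)\,\|x_d^{-\beta}u\|^2 \,,
$$
which explains the threshold $\beta<p+\frac12$. Passing from Hardy to Rellich inequalities by such a pairing is a known idea, related to Agmon's method; see \cite{DH,Ro} and, in a nonlocal setting, \cite{KPP}. We implement it by a version with two functions of the ground state representation of \cite{FLS,FS,BD}. A related identity is used for $L^p$ Hardy inequalities in \cite{BJLP}. At the critical coupling we perturb the ground state to gain a remainder term, in the spirit of \cite{BrM}.

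In Section \ref{s:regularity} we prove Proposition \ref{regularity} by convolving with a mollifier supported on one side of the boundary. The convolution commutes with $|D|^\alpha$ and keeps the test functions away from the singularity of the potential, so no commutators arise. Section \ref{s:proofmain} concludes by scaling and interpolation. The core property needs no further work, because $C_c^\infty(\R^d_+)$ is dense in $\Ht^\beta$.

The proofs use only textbook facts about selfadjoint operators and Sobolev spaces on $\R^d$, together with the inequalities of Young, Minkowski and Hilbert. The method is confined to $L^2$, and it does not yield the pointwise kernel bounds of \cite{FM}.

\section{Preliminaries}\label{s:prelim}

\subsection{The operator on test functions}

For $\alpha<2$, a beta integral and the duplication and reflection formulas for $\Gamma$ give
\begin{equation}\label{eq:marginal}
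\ca_d\int_{\R^{d-1}}\frac{dy'}{|x-y|^{d+\alpha}} = \frac{\ca_1}{|x_d-y_d|^{1+\alpha}} \,,
\qquad
\ca_1=\alpha\lambda_0 \,.
\end{equation}
(Here and below, integrals over $\R^{d-1}$ are omitted if $d=1$.) If the double integral defining $\ce_0[u]$ is extended to $\R^d\times\R^d$, the result is $\||D|^{\alpha/2}u\|^2$. By \eqref{eq:marginal} the added part equals $\lambda_0\|x_d^{-\alpha/2}u\|^2$. Thus, as noted in \cite{BD,FM},
\begin{equation}\label{eq:form}
\ce_\lambda[u] = \||D|^{\alpha/2}u\|^2 + (\lambda-\lambda_0)\,\|x_d^{-\alpha/2}u\|^2
\qquad\text{for}\ u\in C^1_c(\R^d_+) \,.
\end{equation}
This holds also for $\alpha=2$, where $\lambda_0=0$. Since $C_c^1(\R^d_+)$ is a form core, polarizing \eqref{eq:form} shows that each $\phi\in C_c^\infty(\R^d_+)$ lies in $\dom L_\lambda$, with
\begin{equation}\label{eq:action}
L_\lambda\phi = \one_{\R^d_+}|D|^\alpha\phi + (\lambda-\lambda_0)\,x_d^{-\alpha}\phi \,.
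\end{equation}

\subsection{An interpolation lemma}

The next lemma is an instance of the reiteration theorem of real interpolation \cite[Chapter 3]{BL}. We include the short direct proof.

\begin{lemma}\label{interpolation}
Let $S$ and $T$ be nonnegative selfadjoint operators in Hilbert spaces $\mathcal H$ and $\mathcal K$, let $J:\mathcal H\to\mathcal K$ be bounded, and let $0<\theta<\tau\leq1$. Assume that $J(\dom S)\subset\dom T^\tau$ and
\begin{equation}\label{eq:interpolation}
t^\tau\|T^\tau Ju\| \lesssim t\|Su\| + \|u\|
\qquad\text{for all}\ u\in\dom S \,,\ t>0 \,.
\end{equation}
Then $J(\dom S^\theta)\subset\dom T^\theta$, and $\|T^\theta Ju\|\lesssim\|S^\theta u\|$ for all $u\in\dom S^\theta$.
\end{lemma}

For $\tau=1$ the hypothesis says that $\|TJu\|\lesssim\|Su\|$, and the lemma is, up to the constant, the Heinz--Kato inequality \cite{Ka}. In this case the conclusion holds trivially for $\theta=1$ as well.

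\begin{proof}
For $j\in\Z$ let $P_j$ and $Q_j$ be the spectral projections of $T$ and $S$, respectively, for the interval $(2^{j-1},2^j]$. Letting $t\to\infty$ in \eqref{eq:interpolation} shows that $J$ maps $\ker S$ into $\ker T$. Hence $P_jJu=\sum_l P_jJQ_lu$ for every $u\in\mathcal H$. The boundedness of $J$ and \eqref{eq:interpolation} with $t=2^{-l}$ give
$$
\|P_jJQ_lu\| \lesssim \min\{1,2^{-(j-l)\tau}\}\,\|Q_lu\| \,.
$$
Therefore
$$
2^{j\theta}\|P_jJu\| \lesssim \sum_{l\in\Z} a_{j-l}\,2^{l\theta}\|Q_lu\| \,,
\qquad
a_n:=\min\{2^{n\theta},2^{-n(\tau-\theta)}\} \,.
$$
Since $(a_n)\in\ell^1(\Z)$, Young's inequality yields $\sum_j 2^{2j\theta}\|P_jJu\|^2\lesssim\sum_l 2^{2l\theta}\|Q_lu\|^2$. By the spectral theorem this is the assertion.
\end{proof}

\section{Proof of the upper bound (Theorem \ref{comparison}(a))}\label{s:upper}

Define a bounded operator $J:L^2(\R^d)\to L^2(\R^d_+)$ by
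$$
(Ju)(x) := u(x',x_d) - 3u(x',-x_d) + 2u(x',-2x_d) \,,
\qquad x_d>0 \,.
$$
Note that $Ju=u$ if $u$ vanishes in $\{x_d<0\}$.

Let $u\in C_c^\infty(\R^d)$ and $v:=Ju$. The coefficients are chosen so that $v$ and $\nabla v$ vanish on $\{x_d=0\}$. Hence $v\in\Ht^2$, and the norms of its second derivatives are $\lesssim\|\Delta u\|$. Taylor's formula reads $x_d^{-2}v(x)=\int_0^1(1-t)(\partial_d^2v)(x',tx_d)\,dt$, so Minkowski's inequality gives
$$
\|x_d^{-2}v\| \leq \|\partial_d^2v\|\int_0^1(1-t)\,t^{-1/2}\,dt \lesssim \|\Delta u\| \,.
$$
By density, $\|\Delta Ju\|+\|x_d^{-2}Ju\|\lesssim\|\Delta u\|$ for all $u\in H^2(\R^d)$. We apply Lemma \ref{interpolation} with $\tau=1$ and $S=-\Delta$, once with $T=-\Delta$ in $L^2(\R^d)$ and once with $T=x_d^{-2}$ in $L^2(\R^d_+)$. For $0<\beta\leq2$ it shows that $J$ maps $H^\beta(\R^d)$ into $\Ht^\beta$ and
\begin{equation}\label{eq:reflection}
\||D|^\beta Ju\| + \|x_d^{-\beta}Ju\| \lesssim \||D|^\beta u\|
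\qquad\text{for all}\ u\in H^\beta(\R^d) \,.
\end{equation}

For $\phi\in C_c^\infty(\R^d_+)$ we have $J\phi=\phi$, so \eqref{eq:action} and \eqref{eq:reflection} imply $\|L_\lambda\phi\|\lesssim\||D|^\alpha\phi\|$. As $L_\lambda$ is closed, it follows that $\Ht^\alpha\subset\dom L_\lambda$ and that the same bound holds on $\Ht^\alpha$. Using \eqref{eq:reflection} again, we get
$$
\|L_\lambda Ju\| \lesssim \||D|^\alpha Ju\| \lesssim \||D|^\alpha u\|
\qquad\text{for all}\ u\in H^\alpha(\R^d) \,.
$$
Now apply Lemma \ref{interpolation} with $\tau=1$, $\theta=s/2$, $S=|D|^\alpha$ and $T=L_\lambda$. For $u\in H^{\alpha s/2}(\R^d)$ it gives $Ju\in\dom L_\lambda^{s/2}$ and $\|L_\lambda^{s/2}Ju\|\lesssim\||D|^{\alpha s/2}u\|$. Since $Ju=u$ for $u\in\Ht^{\alpha s/2}$, this proves Theorem \ref{comparison}(a). \qed

\section{Proof of the Rellich inequality (Proposition \ref{rellich})}\label{s:rellich}

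We call a function $h$ on $\R^d_+$ \emph{admissible} if it is strictly positive and is a finite sum $h=\sum_j a_jx_d^{q_j}$ with $a_j\in\R$ and $-1<q_j<\alpha$. For such $h$ we set
$$
V_h := \frac1h\sum_j a_j\,(\lambda-C(q_j))\,x_d^{q_j-\alpha} \,.
$$
Formally, $V_h=(L_\lambda h)/h$.

\begin{lemma}\label{gsr}
Let $h$ and $k$ be admissible and let $w:=k/h$. Then
$$
\re\ce_\lambda(wu,u) \geq \frac12\int_{\R^d_+}(V_h+V_k)\,w\,|u|^2\,dx
\qquad\text{for all}\ u\in C^1_c(\R^d_+) \,.
$$
\end{lemma}

The choice $h=k=x_d^\sigma$ gives Hardy's inequality.

\begin{proof}
The terms containing $\lambda$ on the two sides agree, so we may take $\lambda=0$. Write $u=hv$. Then $wu=kv$ and $w|u|^2=hk|v|^2$.

If $\alpha=2$, then $-\Delta h=V_hh$, $-\Delta k=V_kk$ and
$$
\re\,\nabla(k\overline v)\cdot\nabla(hv) = hk|\nabla v|^2 + |v|^2\,\nabla h\cdot\nabla k + \tfrac12\nabla(hk)\cdot\nabla|v|^2 \,.
$$
We drop the first term on the right and integrate the last one by parts. This leaves $-\frac12\int(k\Delta h+h\Delta k)|v|^2\,dx$, as required.

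Let $\alpha<2$. Expanding both sides, one checks that
\begin{equation}\label{eq:pointwise}
\begin{split}
& 2\re\Big[\,\overline{\big((kv)(x)-(kv)(y)\big)}\,\big((hv)(x)-(hv)(y)\big)\Big] \\
& \qquad = \big(h(x)k(y)+h(y)k(x)\big)\,|v(x)-v(y)|^2 + G(x,y) + G(y,x) \,,
\end{split}
\end{equation}
where
$$
G(x,y) := |v(x)|^2\,\big[\,k(x)\,(h(x)-h(y)) + h(x)\,(k(x)-k(y))\,\big] \,.
$$
For $0<\delta<1$ consider the symmetric kernel
$$
K_\delta(x,y) := \ca_d\,|x-y|^{-d-\alpha}\,\one_{y_d/x_d\notin[\delta,1/\delta]} \,,
\qquad x,y\in\R^d_+ \,.
$$
Let $-1<q<\alpha$. We use \eqref{eq:marginal}, substitute $y_d=tx_d$, and replace $t$ by $1/t$ where $t>1$. This gives, with absolutely convergent integrals,
$$
\int_{\R^d_+}K_\delta(x,y)\,(x_d^q-y_d^q)\,dy
= -x_d^{q-\alpha}\,\ca_1\int_0^\delta\frac{t^q+t^{\alpha-1-q}-1-t^{\alpha-1}}{(1-t)^{1+\alpha}}\,dt \,.
$$
By \eqref{eq:cintegral} in the appendix, the right side tends to $-C(q)x_d^{q-\alpha}$ as $\delta\to1$, uniformly on the support of $v$. Now integrate \eqref{eq:pointwise} against $\frac14K_\delta$ and drop the first term on the right, which is nonnegative. By dominated convergence on the left,
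$$
\re\ce_0(wu,u) \geq \lim_{\delta\to1}\frac12\iint_{\R^d_+\times\R^d_+}K_\delta\,G\,dx\,dy
= \frac12\int_{\R^d_+}(V_h+V_k)\,hk\,|v|^2\,dx \,.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rellich}]
Since $x_d^{-\beta}\leq1+x_d^{-\beta'}$ for $\beta\leq\beta'$, we are free to increase $\beta$ within the permitted range.

\medskip
\emph{Step 1.} We find constants $c>0$ and $m\geq1$ and a smooth function $w$ on $\R^d_+$ with $0<w\leq1+x_d^{-\beta}$ such that
\begin{equation}\label{eq:coercive}
c\,\|x_d^{-\beta}u\|^2 \leq \re\big(\ce_\lambda(wu,u)+m\langle wu,u\rangle\big)
\qquad\text{for all}\ u\in C^1_c(\R^d_+) \,.
\end{equation}

\emph{Case $\lambda>\lambda_*$.} Here $p+\frac12>\frac\alpha2$, so we may assume $\beta\geq\frac\alpha2$. Take
$$
h=x_d^{\beta-1/2} \,,\qquad k=x_d^{\alpha-\beta-1/2} \,,\qquad w=x_d^{\alpha-2\beta} \,.
$$
The exponents of $h$ and $k$ lie in $[-\frac12,\alpha-\frac12]$ and are symmetric about $\sigma$. Hence $V_h=V_k=c\,x_d^{-\alpha}$ with $c:=C(p)-C(\beta-\frac12)$, and $c>0$ because $\sigma\leq\beta-\frac12<p$. Moreover, $w\leq1+x_d^{-\beta}$ because $-\beta\leq\alpha-2\beta\leq0$. Lemma \ref{gsr} gives \eqref{eq:coercive} with $m=1$.

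\emph{Case $\lambda=\lambda_*$.} Here $p+\frac12=\frac\alpha2$, so we may assume that $\epsilon:=\alpha-2\beta$ lies in $(0,\frac14]$. Take
$$
h=k=x_d^\sigma\,(1-x_d^\epsilon+x_d^{2\epsilon}) \,,\qquad w=1 \,.
$$
Then $h$ is admissible and, with $b_j:=C(\sigma+j\epsilon)-\lambda_*>0$,
$$
V_h = x_d^{-2\beta}\,\frac{b_1-b_2x_d^\epsilon}{1-x_d^\epsilon+x_d^{2\epsilon}} \,.
$$
Let $c:=b_1/2$. The continuous function $V_h-c\,x_d^{-2\beta}$ of $x_d\in(0,\infty)$ is positive near zero and tends to zero at infinity. So it is bounded below by $-m$ for some $m\geq1$, and Lemma \ref{gsr} gives \eqref{eq:coercive}.

\medskip
\emph{Step 2.} We pass from test functions to $\dom L_\lambda$. Let $\cf$ be the form domain of $L_\lambda$, with the inner product $(\cdot,\cdot)_\cf:=\ce_\lambda(\cdot,\cdot)+m\langle\cdot,\cdot\rangle$. Let $\cf_n$ be the closure in $\cf$ of $C_c^1(\Omega_n)$, where $\Omega_n:=\{|x|<n,\ x_d>1/n\}$. By \eqref{eq:form}, the norms of $\cf$ and $H^{\alpha/2}(\R^d)$ are equivalent on $C^1_c(\Omega_n)$ for each fixed $n$. Since $w$ agrees on $\Omega_n$ with a function in $C_c^\infty(\R^d)$, multiplication by $w$ is a bounded operator on $\cf_n$. Therefore \eqref{eq:coercive} extends to $\cf_n$, with the same $c$ and $m$.

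Given $u\in\dom L_\lambda$, let $f:=(L_\lambda+m)u$ and let $u_n$ be the $\cf$-orthogonal projection of $u$ onto $\cf_n$. As $wu_n\in\cf_n$, we have
\begin{align*}
c\,\|x_d^{-\beta}u_n\|^2 & \leq \re\,(wu_n,u_n)_\cf = \re\,(wu_n,u)_\cf = \re\,\langle wu_n,f\rangle \\
& \leq \big(\|u_n\|+\|x_d^{-\beta}u_n\|\big)\,\|f\| \,.
\end{align*}
All terms are finite, so $\|x_d^{-\beta}u_n\|\lesssim\|f\|+\|u_n\|$ uniformly in $n$. The spaces $\cf_n$ increase and their union is dense in $\cf$. Hence $u_n\to u$ in $\cf$, and in particular in $L^2$. Fatou's lemma, along a subsequence that converges almost everywhere, completes the proof.
\end{proof}

\section{Proof of the regularity bound (Proposition \ref{regularity})}\label{s:regularity}

Fix a real function $\rho\in C_c^\infty(\R^d)$ with integral one and with support in $\{x_d<-1\}$. For $r>0$ put
$$
\rho_r:=r^{-d}\rho(\cdot/r) \,,\qquad g_r:=(|D|^\alpha\rho_r)*u \,.
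$$
With the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ we have $\widehat g_r(\xi)=|\xi|^\alpha\,\widehat\rho(r\xi)\,\widehat u(\xi)$ and $\widehat\rho(0)=1$.

\medskip
\emph{Step 1.} We show that, uniformly in $r>0$,
\begin{equation}\label{eq:mollified}
\|g_r\| \lesssim \|L_\lambda u\| + \|(r+x_d)^{-\alpha}u\| \,.
\end{equation}

If $x_d>0$, then $\phi:=\rho_r(x-\cdot)$ is a test function supported in $\{y_d>r\}$, and $g_r(x)=\langle|D|^\alpha\phi,u\rangle$. By \eqref{eq:action} and the symmetry of $L_\lambda$,
$$
g_r(x) = \int_{\R^d_+}\rho_r(x-y)\,\Big((L_\lambda u)(y)+(\lambda_0-\lambda)\,\one_{y_d>r}\,y_d^{-\alpha}u(y)\Big)\,dy \,.
$$
Since $\one_{y_d>r}\,y_d^{-\alpha}\leq2^\alpha(r+y_d)^{-\alpha}$, Young's inequality bounds $\|\one_{x_d>0}\,g_r\|$ as claimed.

In the lower half-space we use only the size of the convolution kernel. The function $|D|^\alpha\rho$ is bounded. At points $z$ outside the support of $\rho$ it vanishes if $\alpha=2$ and equals $-\ca_d\int|z-y|^{-d-\alpha}\rho(y)\,dy$ if $\alpha<2$. By scaling, $|(|D|^\alpha\rho_r)(z)|\lesssim(r+|z|)^{-d-\alpha}$, and so
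$$
\int_{\R^{d-1}}\big|(|D|^\alpha\rho_r)(z',z_d)\big|\,dz' \lesssim (r+|z_d|)^{-1-\alpha} \,.
$$
Let $U(y_d):=\|u(\cdot,y_d)\|_{L^2(\R^{d-1})}$. For $t>0$, Minkowski's inequality and Young's inequality on $\R^{d-1}$ give
$$
\|g_r(\cdot,-t)\|_{L^2(\R^{d-1})}
\lesssim \int_0^\infty\frac{U(y_d)\,dy_d}{(r+t+y_d)^{1+\alpha}}
\leq \int_0^\infty\frac{(r+y_d)^{-\alpha}\,U(y_d)}{t+y_d}\,dy_d \,.
$$
By Hilbert's inequality \cite[Theorem 316]{HLP}, the kernel $(t+y_d)^{-1}$ defines a bounded operator on $L^2(0,\infty)$. Thus $\|\one_{x_d<0}\,g_r\|\lesssim\|(r+x_d)^{-\alpha}u\|$, and \eqref{eq:mollified} follows.

\medskip
\emph{Step 2.} If $\beta=\alpha$, the proposition follows by letting $r\to0$ in \eqref{eq:mollified} and applying Fatou's lemma to $|\widehat g_r|^2$. If $\beta<\alpha$, put $\gamma:=2(\alpha-\beta)\in(0,2\alpha)$. Since $|\widehat\rho|\geq\frac12$ near the origin,
$$
\int_0^1|\widehat\rho(r\xi)|^2\,r^{\gamma-1}\,dr \gtrsim |\xi|^{-\gamma}
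\qquad\text{for}\ |\xi|\geq1 \,.
$$
Also, $\int_0^\infty(r+x_d)^{-2\alpha}r^{\gamma-1}\,dr$ is a finite multiple of $x_d^{-2\beta}$. Hence Plancherel's theorem and \eqref{eq:mollified} give
$$
\int_{|\xi|\geq1}|\xi|^{2\beta}|\widehat u(\xi)|^2\,d\xi
\lesssim \int_0^1\|g_r\|^2\,r^{\gamma-1}\,dr
\lesssim \|L_\lambda u\|^2+\|x_d^{-\beta}u\|^2 \,.
$$
The integral over $|\xi|<1$ is $\lesssim\|u\|^2$. This proves Proposition \ref{regularity}. \qed

\section{Proof of the main result}\label{s:proofmain}

\begin{proof}[Proof of Theorem \ref{comparison}(b)]
Let $\theta:=s/2$, so that $\alpha\theta<p+\frac12$. If $\theta=1$, put $\tau:=1$. Otherwise choose $\tau\in(\theta,1)$ with $\alpha\tau<p+\frac12$. By Propositions \ref{rellich} and \ref{regularity} with $\beta=\alpha\tau$, every $u\in\dom L_\lambda$ lies in $\Ht^{\alpha\tau}$ and satisfies
$$
\||D|^{\alpha\tau}u\| \lesssim \|L_\lambda u\|+\|u\| \,.
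$$
Dilations preserve $C^1_c(\R^d_+)$, and the form $\ce_\lambda$ is homogeneous. Hence they preserve $\dom L_\lambda$, and $L_\lambda[u(\kappa\,\cdot)]=\kappa^\alpha(L_\lambda u)(\kappa\,\cdot)$ for $\kappa>0$. Applying the last inequality to $u(t^{1/\alpha}\,\cdot)$, we obtain
$$
t^\tau\||D|^{\alpha\tau}u\| \lesssim t\|L_\lambda u\|+\|u\|
\qquad\text{for all}\ u\in\dom L_\lambda \,,\ t>0 \,.
$$
If $\theta=1$, divide by $t$ and let $t\to\infty$. If $\theta<1$, apply Lemma \ref{interpolation} with $S=L_\lambda$, $T=|D|^\alpha$ and with $J$ the extension by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s<(1+2p)/\alpha$. By Theorem \ref{comparison}, $\dom L_\lambda^{s/2}=\Ht^{\alpha s/2}$, and the graph norm is equivalent to the norm of $H^{\alpha s/2}(\R^d)$. Since $C_c^\infty(\R^d_+)$ is dense in $\Ht^{\alpha s/2}$, it is an operator core. By Theorem \ref{comparison}(a) for the coupling constant zero, each $u$ in this space lies in $\dom L_0^{s/2}$, and
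$$
\|L_0^{s/2}u\| \lesssim \||D|^{\alpha s/2}u\| \lesssim \|L_\lambda^{s/2}u\| \,.
$$
This proves (1). For (2), exchange the roles of the coupling constants $\lambda$ and $0$ and recall that the exponent belonging to $0$ is $(\alpha-1)_+$.
\end{proof}

\begin{remark}
Theorem \ref{comparison}(b) and \eqref{eq:reflection} give $\|x_d^{-\alpha s/2}u\|\lesssim\|L_\lambda^{s/2}u\|$ on $\dom L_\lambda^{s/2}$ whenever $\lambda\geq\lambda_*$, $0<s\leq2$ and $s<(1+2p)/\alpha$. For $s\leq2$ this recovers the generalized Hardy inequality \cite[Theorem 3]{FM}, without the condition $s<2d/\alpha$.
\end{remark}

\appendix

\section{Properties of the function $C$}\label{s:c}

For $\alpha=2$ the properties stated in the introduction are obvious, so let $\alpha<2$ and $-1<q<\alpha$. We verify that the function \eqref{eq:defc} satisfies
\begin{equation}\label{eq:cintegral}
C(q) = \ca_1\int_0^1\frac{N(t)}{(1-t)^{1+\alpha}}\,dt \,,
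\qquad
N(t):=t^q+t^{\alpha-1-q}-1-t^{\alpha-1} \,.
\end{equation}
This formula is known; see \cite{BBC,BD} and \cite[Appendix A]{FM}.

Since $N(t)=(t^q-1)(1-t^{\alpha-1-q})=O((1-t)^2)$ as $t\to1$, the function $F(z):=\int_0^1N(t)(1-t)^{z-1}\,dt$ is analytic for $\re z>-2$. For $\re z>0$, Euler's beta integral gives
$$
F(z) = -\frac1z+\Gamma(z)\left(\frac{\Gamma(1+q)}{\Gamma(1+q+z)}+\frac{\Gamma(\alpha-q)}{\Gamma(\alpha-q+z)}-\frac{\Gamma(\alpha)}{\Gamma(\alpha+z)}\right).
$$
If $\alpha\neq1$, we continue this identity to $z=-\alpha$, where the last quotient vanishes. By the reflection formula,
$$
F(-\alpha) = \frac1\alpha+\frac{\Gamma(-\alpha)}\pi\,\Gamma(1+q)\,\Gamma(\alpha-q)\,\big(\sin\pi(\alpha-q)-\sin\pi q\big) \,.
$$
The difference of sines equals $-2\cos\frac{\pi\alpha}2\,\sin\frac{\pi(2q-\alpha)}2$. Moreover, $\ca_1=\alpha\lambda_0$, and hence $\ca_1\Gamma(-\alpha)=-1/(2\cos\frac{\pi\alpha}2)$. Thus $\ca_1F(-\alpha)=C(q)$, which is \eqref{eq:cintegral}. The case $\alpha=1$ follows by continuity in $\alpha$.

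Finally, $N(t)=2t^\sigma\cosh((q-\sigma)\ln t)-1-t^{\alpha-1}$, so \eqref{eq:cintegral} shows that $C(q)$ is a strictly increasing function of $|q-\sigma|$. It also shows that $C(0)=C(\alpha-1)=0$. From \eqref{eq:defc} one reads off that $C(\sigma)=\lambda_*$ and that $C(q)\to+\infty$ as $q\to\alpha$.

\end{document}
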